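\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\A}{\mathcal{A}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\hi}{\mathcal{H}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Diff}{\mathrm{Diff}_+(S^1)}
\newcommand{\LH}{H^{1/2}(S^1,G)}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\title{Loop groups and the local automorphisms of conformal nets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the automorphisms of a conformal net which preserve every local algebra but not necessarily the vacuum. On each interval, such an automorphism is the product of an internal symmetry and of a loop of Sobolev class $H^{1/2}$ in the group $G$ generated by the currents. The theorem holds under two hypotheses satisfied by the net of any strongly local vertex operator algebra. Rationality and strong additivity are not required, and nothing is assumed on the regularity of the automorphism. We first extend every Positive Energy Representation (PER) of $LG$ to $H^{1/2}(S^1,G)$. We then show that a local automorphism is, at small scales, a product of solitons close to the vacuum, and that all such solitons come from discontinuous loops. For loop group nets this gives the whole group of unitaries preserving the local algebras, and it identifies the possible vacuum states with the points of $H^{1/2}(S^1,G)/G$.
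\end{abstract}

{\bf Keywords:} Loop Group, Conformal Net, Positive Energy Representation, Soliton

{\bf MSC2020:} primary 81T05, 81T40; secondary 22E67

\section{Introduction}

In a loop group model, conjugation by a loop $\gamma$ moves the vacuum but maps each local algebra onto itself. The modular theory of the resulting state $\omega_\gamma$ is therefore explicit. This is used in \cite{Pa} to compute relative entropies and to verify the Quantum Null Energy Condition, for which general proofs are given in \cite{CF,Fa}. The same mechanism produces solitons when the loop is discontinuous \cite{DIT,Pa}. One may ask how rough the loop can be, and whether a conformal net has other automorphisms with this property. The second question asks for the symmetry group of the bare net of algebras, and it measures how far the local algebras determine the vacuum. We show that the loop must be of class $H^{1/2}$ and that, apart from internal symmetries, there is nothing else. \\

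Let $\A$ be a conformal net on $S^1$, acting on a separable Hilbert space $\hi$, with vacuum vector $\Omega$, vacuum state $\omega$, conformal Hamiltonian $L_0$ and projective representation $U$ of $\Diff$. We use freely the Reeh--Schlieder property, Haag duality, additivity, inner and outer continuity, factoriality, irreducibility on the real line, and the Bisognano--Wichmann relation $\Delta_I^{it}=U(\delta_I(t))$, where $\delta_I$ is the dilation group of the interval $I$ \cite{GF,FJ}. We have $U(\phi)\in\A(I)$ if $\phi$ is supported in $I$, and $U(\phi)\Omega$ is a smooth vector for $L_0$ \cite{GW}.

Let $\U$ be the group of unitaries $V$ such that $V\A(I)V^*=\A(I)$ for all $I$. It is closed in the unitary group. The stabilizer $\Gamma$ of $\Omega$ in $\U$ is the group of {\em internal symmetries}, and it commutes with $U(\Diff)$ \cite{CW,CKLW}. If $O$ is an interval, a {\em local automorphism} of $\A(O)$ is an automorphism $\alpha$ such that $\alpha(\A(I))=\A(I)$ for all intervals $I\subset O$. \\

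We make two hypotheses throughout.
\begin{itemize}
\item[(A)] The eigenspaces of $L_0$ are finite dimensional. In particular $\Gamma$ is compact.
\item[(B)] The vectors of weight one come from local currents. That is, there are a real Lie algebra $\g$, possibly zero, with an invariant scalar product, and self-adjoint currents $j(f)$, $f\in C^\infty(S^1,\g)$, which form a positive energy representation of the affine algebra of $\g$. They satisfy $U(\phi)j(f)U(\phi)^*=j(f\circ\phi^{-1})$, and $e^{ij(f)}\in\A(I)$ if $f$ is supported in $I$. The vectors $j_{-1}(X)\Omega$, $X\in\g$, span $\ker(L_0-1)$.
\end{itemize}
Both hold for the net of every strongly local vertex operator algebra \cite{CKLW}. This includes all loop group nets, all Virasoro nets, the $U(1)$-current and lattice nets and the moonshine net, together with their tensor products, cosets and orbifolds. We do not prove (A) and (B) for abstract nets; see \cite{HT} for the vertex operator algebra of a conformal net.

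Let $G=G_1\times\dots\times G_p\times\R^n$ be the simply connected group with Lie algebra $\g$, where the $G_i$ are compact and simple. The currents integrate to a PER $\pi$ of $LG=C^\infty(S^1,G)$, with $\pi(e^f)=e^{ij(f)}$, and they obey the usual energy bound
\begin{equation}\label{eq:energy}
\Vert j(f)\xi\Vert\le C\Vert f\Vert_{C^2}\Vert(1+L_0)^{1/2}\xi\Vert\,.
\end{equation}
We have $\pi(LG)\subset\U$ and $\pi(G)\subset\Gamma$. In the real line picture, a smooth path $\gamma\colon\R\to G$ defines an automorphism $\sigma_\gamma$ of the net on $\R$. It acts on $\A(I)$, for $I$ bounded, as $\Ad\pi(\gamma_I)$, where $\gamma_I$ is any loop equal to $\gamma$ near $\bar I$. We will need the following fact \cite{PS,TL}.
\begin{itemize}
\item[(Z)] If $\gamma$ equals $e$ near $-\infty$ and a central element $z\neq e$ near $+\infty$, then conjugation by $\gamma$ takes the vacuum representation of $LG$ to an inequivalent one.
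\end{itemize}

In Section \ref{sec:sob} we extend $\pi$ to $\LH$. With this extension, our main result reads as follows.

\begin{thm}\label{thm:main}
Let $\alpha$ be a local automorphism of $\A(O)$, and let $I$ be an interval with $\bar I\subset O$. Then there are $g\in\Gamma$ and $\gamma\in\LH$ such that
\[
\alpha=\Ad\big(g\,\pi(\gamma)\big)\quad\text{on }\A(I)\,.
\]
The restriction of $\gamma$ to $I$ is unique up to left multiplication by a constant. Conversely, $g\,\pi(\gamma)$ belongs to $\U$ for all $g\in\Gamma$ and $\gamma\in\LH$.
\end{thm}

\begin{cor}\label{cor:main}
Let $\A$ be the loop group net of a compact, simple and simply connected group $G$ at any level. Then
\[
\U/\T\cong\big(\LH/Z(G)\big)\rtimes\mathrm{Out}(G)\,.
\]
The vacuum vectors of all the positive energy representations of the M\"obius group which make $\A$ a M\"obius covariant net are, up to a phase, exactly the vectors $\pi(\gamma)\Omega$. They are parametrized by $\LH/G$.
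\end{cor}

The closest earlier result is the algebraic Haag theorem of Weiner \cite{We}. It implies that two M\"obius covariant structures on the same split net are conjugate by an element of $\U$. Weiner points to Weyl operators as elements of $\U$ which move the vacuum, and he obtains vacuum preserving maps as limit points along a modular flow. Lemma \ref{lem:blow} below is a quantitative version of that idea. We know of no earlier determination of $\U$ for a loop group net. As for regularity, \cite{Pa} extends PERs to Sobolev loops with exponent $3/2$, and with any exponent $s>1/2$ for $SU(n)$. The role of $H^{1/2}$ in fermionic representations is classical \cite{PS,Wa,Pi}, and Section \ref{sec:sob} reduces the general case to that one.

Several other ideas are borrowed. Lemma \ref{lem:cluster} is the conformal cluster theorem of \cite{FJ}, and Proposition \ref{prop:kak} is modelled on Kakutani's theorem on product measures. The identification of charge transporters with Connes cocycles is due to Longo \cite{Lo}. Proposition \ref{prop:dia} combines an identity of \cite{BDL} with the Beurling--Deny argument for standard forms \cite{Ci}. The final decomposition into small local unitaries resembles the one used for quantum cellular automata \cite{GNVW}.

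\section{Sobolev loop groups}\label{sec:sob}

We realize each $G_i$ as a group of unitary matrices, and we give $\LH$ the topology of the $H^{1/2}$ norm. Its elements need not be continuous. It is a Polish topological group in which $LG$ is dense \cite{BN,Pi}. We write $|\gamma|^2=\sum_k|k|\,\Vert\hat\gamma_k\Vert^2$.

\begin{thm}\label{thm:ext}
Every PER of $LG$ of positive level extends to a strongly continuous projective representation of $\LH$. For the representation $\pi$ on $\hi$ there is $c>0$ such that
\begin{equation}\label{eq:decay}
|(\Omega|\pi(\gamma)\Omega)|\le e^{-c|\gamma|^2}\,,\qquad\gamma\in\LH\,.
\end{equation}
Every element of the closure of $\pi(LG)$ in $PU(\hi)$ has the form $g\,\pi(\gamma)$ with $g\in\Gamma$ and $\gamma\in\LH$. One can take $g=1$ if $G$ is compact.
\end{thm}

\begin{proof}
The first two statements can be proved for each factor of $G$. For $\R^n$ the loop $f$ acts by a Weyl operator times the exponential of a zero mode, and both are clear. So let $G$ be compact and simple. We regard PERs as unitary representations of the level one central extension of $LG$. Let $F$ be the vacuum matrix coefficient at level one, so that $F^m$ is the one at level $m$.

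A unitary representation $E$ of $G$ of Dynkin index $m$ gives a PER $\pi_E$ of level $m$ on fermionic Fock space, with lowest energy space $\Lambda E$. Let $P$ be the Hardy projection and $M_\gamma$ the multiplication operator on $L^2(S^1,E)$. The Hilbert--Schmidt norm of $[P,M_\gamma]$ is the seminorm $|\gamma|$ computed in $E$. By Segal's quantization criterion, $\pi_E$ is therefore continuous for the $H^{1/2}$ topology. Moreover $|F(\gamma)|^{2m}=\det(1-B^*B)$ with $B=(1-P)M_\gamma P$ \cite{PS,Wa}. Applying this formula to $\gamma$ and $\gamma^{-1}$ gives \eqref{eq:decay} for smooth loops.

Let $\gamma_k\to e$ in $H^{1/2}$, with $\gamma_k$ smooth. Then $|F(\gamma_k)|\to1$, and we choose lifts such that $F(\gamma_k)\to1$. It follows that $\pi_E(\gamma_k)\to1$ strongly for every $E$. Let $\rho$ be an irreducible PER of level $\ell$, and let $\xi$ be a unit vector in its lowest energy space $E_0$. Choose $E\supset E_0$ of index $m\ge\ell$. The tensor product of $\xi$ with the vacuum of level $m-\ell$ generates the irreducible PER of level $m$ with lowest energy space $E_0$, and this PER occurs in $\pi_E$. Hence $\rho(\gamma_k)\xi\to\xi$.

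For $h\in LG$ we also have $h^{-1}\gamma_kh\to e$. So there are phases $z_k(h)$ with $(\rho(\gamma_k)-z_k(h))\rho(h)\xi\to0$. If $\rho(h)\xi$ and $\rho(h')\xi$ are not orthogonal, then $z_k(h)/z_k(h')\to1$. Since $LG$ is connected, $z_k(h)\to1$ for all $h$. Thus $\rho(\gamma_k)\to1$ strongly. The lifts do not depend on $\rho$, so the same is true in direct sums. A continuous homomorphism from a dense subgroup into the Polish group $PU(\hi)$ extends by continuity, and so does \eqref{eq:decay}.

For the last statement, let $\Lambda\subset\LH$ be the subgroup of loops whose $\R^n$ component has mean zero. If $\gamma_k\in\Lambda$ and $\pi(\gamma_k)\to1$, then $|\gamma_k|\to0$ by \eqref{eq:decay}. So $\gamma_k$ approaches the finite group $N$ of constants in $\Lambda$ which act trivially. Hence $\Lambda/N\to PU(\hi)$ is a topological embedding. Its image is closed, because a Polish subgroup of a topological group is closed. The closure of $\pi(\R^n)$ is a compact subgroup of $\Gamma$, and the claim follows.
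\end{proof}

Since $\U$ is closed, $\pi(\LH)\subset\U$. This is the converse part of Theorem \ref{thm:main}.

\section{Connes cocycles at small scales}\label{sec:small}

From now on we work in the real line picture. For a unitary $V$ we set
\[
\epsilon(V)=\min_{|z|=1}\Vert V\Omega-z\Omega\Vert\,.
\]
Then $\epsilon(V^*)=\epsilon(V)$ and $\epsilon(VW)\le\epsilon(V)+\epsilon(W)$, and $\epsilon$ is invariant under M\"obius transformations. For unitaries $u_k$ in a fixed algebra $\A(I)$, we have $\epsilon(u_k)\to0$ if and only if $u_k\to1$ strongly up to phases.

\begin{lem}\label{lem:cluster}
Let $I$ and $J$ be bounded intervals at positive distance. There is $\rho<1$, with $\rho\le C|I||J|/\mathrm{dist}(I,J)^2$, such that $|\omega(ab)|\le\rho\Vert a\Omega\Vert\Vert b\Omega\Vert$ for all normal $a\in\A(I)$ and $b\in\A(J)$ with $\omega(a)=\omega(b)=0$.
\end{lem}

\begin{proof}
A M\"obius transformation takes $I$ and $J$ to antipodal arcs of equal length $\ell$. Comparing cross ratios gives $\tan^2(\ell/2)\le|I||J|/\mathrm{dist}(I,J)^2$. Put $F(z)=(a^*\Omega|z^{L_0}b\Omega)$ for $|z|\le1$ and $F(z)=(b^*\Omega|z^{-L_0}a\Omega)$ for $|z|>1$. By locality, $F$ is holomorphic on the sphere minus the arc $\{e^{i\theta}\colon|\theta-\pi|\le\ell\}$. It is bounded by $M=\Vert a\Omega\Vert\Vert b\Omega\Vert$ and vanishes at $0$ and $\infty$. The Schwarz lemma gives $|F(1)|\le\rho M$ with $\rho<1$. If $\ell\le1/4$, the maximum principle for $(z+1)^2F(z)/z$ on $|z+1|\ge2\ell$ gives $|F(1)|\le2\ell^2M$.
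\end{proof}

We call a finite family of intervals {\em $r$-separated} if they have length $r$ and mutual distances at least $r$.

\begin{lem}\label{lem:sum}
Let $(I_i)$ be $r$-separated. For self-adjoint $a_i\in\A(I_i)$ and unitary $u_i\in\A(I_i)$,
\begin{equation}\label{eq:sum}
\Big\Vert\sum_i(a_i-\omega(a_i))\Omega\Big\Vert^2\le C\sum_i\Vert a_i\Omega\Vert^2\,,\qquad\epsilon\Big(\prod_iu_i\Big)^2\le C\sum_i\epsilon(u_i)^2\,,
\end{equation}
where $C$ is an absolute constant. If $I,J,\rho$ are as in Lemma \ref{lem:cluster} and $u\in\A(I)$, $u'\in\A(J)$ are unitary, then
\begin{equation}\label{eq:split}
\epsilon(u)^2\le2(1-\rho^2)^{-1}\epsilon(uu')^2\,.
\end{equation}
\end{lem}

\begin{proof}
Number the intervals from left to right. Then $\rho(I_i,I_k)\le C/|i-k|^2$, and the first inequality follows. After a change of phase, $u_i=e^{ia_i}$ with $\Vert a_i\Omega\Vert\le\frac\pi2\epsilon(u_i)$. The $a_i$ commute, so the second inequality follows from the first. For \eqref{eq:split}, write $\epsilon(uu')=\min_z\Vert u\Omega-zu'^*\Omega\Vert$ and project on $\Omega^\perp$. Lemma \ref{lem:cluster} gives $\epsilon(uu')^2\ge(1-\rho^2)(1-|\omega(u)|^2)$, and $1-|\omega(u)|^2\ge\epsilon(u)^2/2$.
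\end{proof}

Let $\varphi$ be a faithful normal state on $\A(I)$, and let $\xi_\varphi$ be its vector in the natural cone of $(\A(I),\Omega)$. We denote by $\Delta_{\varphi,I}$ the relative modular operator, so that
\[
\Vert\Delta_{\varphi,I}^{1/2}a\Omega\Vert^2=\varphi(aa^*)\,,\qquad\Delta_{\varphi,I}^{1/2}\Omega=\xi_\varphi\,,\qquad\Delta_{\varphi,I}^{it}=(D\varphi\colon D\omega)_t\,\Delta_I^{it}\,.
\]
We measure the distance from the vacuum by
\[
e_\varphi(I)=\Vert\xi_\varphi-\Omega\Vert\,,\qquad e_\varphi(I)^2=2-2\Vert\Delta_{\varphi,I}^{1/4}\Omega\Vert^2\,.
\]
If $I\subset J$ and $\varphi$ is defined on $\A(J)$, then $\Delta_{\varphi,J}\le\Delta_{\varphi,I}$. Hence $e_\varphi(I)\le e_\varphi(J)$. Since $|x^{it}-1|\le C_t|x^{1/2}-1|$ for all $x>0$, we also have
\begin{equation}\label{eq:cocycle}
\Vert(D\varphi\colon D\omega)_t\Omega-\Omega\Vert\le C_t\,e_\varphi(I)\,.
\end{equation}

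\begin{lem}\label{lem:test}
Put $e=e_\varphi(I)$. There is a self-adjoint $y\in\A(I)$ with $\varphi(y)-\omega(y)=e^2$ and $\varphi(y^2),\omega(y^2)\le\frac94e^2$. In particular $e\le3\Vert\Psi-\Omega\Vert$ for every vector $\Psi$ inducing $\varphi$.
\end{lem}

\begin{proof}
Let $\Sigma=\xi_\varphi+\Omega$ and $\theta=\xi_\varphi-\Omega$. The vector $\Sigma$ is cyclic and separating, and $\Sigma\pm\theta$ lie in the natural cone. So $\theta=\Delta_\Sigma^{1/4}x\Sigma$ with $x=x^*\in\A(I)$ and $\Vert x\Vert\le1$ \cite[Lemma 2.5.40]{BR}. Set
\[
y=\int_\R\Delta_\Sigma^{it}x\Delta_\Sigma^{-it}\,\frac{2\,dt}{\cosh2\pi t}\,.
\]
Then $\Vert y\Vert\le1$ and $2\theta=(1+\Delta_\Sigma^{1/2})y\Sigma=y\Sigma+\mathsf Jy\Sigma$, where $\mathsf J$ is the modular conjugation. Hence $\varphi(y)-\omega(y)=\mathrm{Re}(\theta|y\Sigma)=e^2$. Also $\Vert y\Sigma\Vert\le2e$ and $\Vert y\theta\Vert\le e$, which gives the two bounds. Finally $e^2=\mathrm{Re}(\Psi-\Omega|y(\Psi+\Omega))\le3e\Vert\Psi-\Omega\Vert$.
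\end{proof}

For the rest of this section, $\alpha$ is a local automorphism of $\A(O)$, where $O$ is a right half-line. We put $\varphi=\omega\circ\alpha$ and
\[
e(x,r)=e_\varphi\big((x,x+r)\big)\,,\qquad d(x,r)=\sum_{k\ge0}e(x,3\cdot2^{-k}r)\,.
\]
The function $e(x,r)$ is continuous in $x$, by translation covariance.

\begin{prop}\label{prop:kak}
For every compact interval $B\subset O$ we have $\int_Bd(x,r)^2dx=o(r)$ as $r\to0$. For almost every $x\in O$ we have $d(x,r)=O(r^{1/4})$.
\end{prop}

\begin{proof}
Take any sequence of $r$-separated families $(I_i)$ in a fixed compact part of $O$, with $r\to0$. We show that $s^2=\sum_ie_\varphi(I_i)^2$ tends to zero. We may assume $s>0$. Let $y_i\in\A(I_i)$ be given by Lemma \ref{lem:test}, and put $Y=s^{-1}\sum_i(y_i-\omega(y_i))$. Let $\Psi$ be a vector inducing $\varphi$ on $\A(O)$. Then $(\Psi|Y\Psi)=s$, and \eqref{eq:sum} gives
\[
\Vert Y\Omega\Vert\le C\,,\qquad\Vert(Y-s)\Psi\Vert=\Vert(\alpha(Y)-s)\Omega\Vert\le C\,.
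\]
The second bound uses that $\alpha(y_i)\in\A(I_i)$.

Fix a bounded interval $J$ outside $O$. There are $O(1/r)$ intervals $I_i$, so for $b\in\A(J)$ Lemma \ref{lem:cluster} gives $|\omega(bY)|\le C_b\,r\,s^{-1}\sum_ie_\varphi(I_i)=O(\sqrt r)$. Thus $Y\Omega\to0$ weakly. Given $\eta>0$, choose $b\in\A(J)$ with $\Vert b\Omega-\Psi\Vert\le\eta$. Since $b$ commutes with $Y$,
\[
(b^*\Psi|Y\Omega)=s\,(\Psi|b\Omega)+\big((Y-s)\Psi\,\big|\,b\Omega-\Psi\big)\,.
\]
Hence $(1-\eta)s\le C\eta+o(1)$, and $s\to0$.

Averaging over the position of a family with spacing $2r$ gives $\int_Be(x,r)^2dx=o(r)$. The first claim now follows from Minkowski's inequality. Also $\sum_k2^{k/2}e(x,2^{-k})^2$ is integrable over $B$. So $e(x,r)=O(r^{1/4})$ for almost every $x$, and the second claim follows.
\end{proof}

\begin{lem}\label{lem:blow}
Let $x\in O$ and suppose $d(x,r)<\infty$. Then there are $g\in\Gamma$ and a unitary $p\in\A((x,x+3r))$ such that
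\[
\alpha=\Ad(gp)\quad\text{on }\A((x,x+2r))\,,\qquad\epsilon(p)\le C\,d(x,r)\,.
\]
The constant $C$ is absolute. The mirror statement holds for intervals with right endpoint $x$.
\end{lem}

\begin{proof}
After an affine change of coordinate, $x=0$ and $3r=1$. Put $a_k=\frac32-2^{-k-1}$ and $A_k=(0,1/a_k)$. These intervals decrease from $A_0=(0,1)$ to $A_\infty=(0,2/3)$. Define M\"obius transformations $m_k$ by
\[
1/m_k(u)=2^k+4^k(1/u-a_k)\,.
\]
Then $m_0=\mathrm{id}$ and $m_kA_k=(0,2^{-k})$. Moreover $m_{k+1}=m_k\delta_{A_k}(t_0)$, with $t_0$ independent of $k$.

Let $\alpha_k=\Ad U(m_k)^*\circ\alpha\circ\Ad U(m_k)$, a local automorphism of $\A(A_k)$. The distance of $\omega\circ\alpha_k$ from the vacuum on $A_k$ is $e_k=e(0,2^{-k})$. Let $u_k=(D(\omega\circ\alpha_k)\colon D\omega)_{-t_0}\in\A(A_k)$. The modular group of $\omega\circ\alpha_k$ is $\alpha_k^{-1}\circ\Ad\Delta_{A_k}^{it}\circ\alpha_k$. Hence $\alpha_{k+1}=\alpha_k\circ\Ad u_k$ on $\A(A_k)$, and $u_k$ normalizes $\A(J)$ for every $J\subset A_k$. By induction,
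\[
\alpha_k=\alpha\circ\Ad q_k\quad\text{on }\A(A_k)\,,\qquad q_k=u_0u_1\cdots u_{k-1}\,.
\]
By \eqref{eq:cocycle}, $\Vert(q_{k+1}-q_k)\Omega\Vert\le Ce_k$. To control the adjoints, let $\Psi$ be a vector inducing $\varphi$ on $\A(A_0)$. Then $q_k^*\Psi$ induces $\omega\circ\alpha_k$ on $\A(A_k)$, and so
\[
\Vert(q_{k+1}^*-q_k^*)\Psi\Vert=\Vert(u_k^*-1)q_k^*\Psi\Vert\le\Vert(u_k^*-1)\Omega\Vert+2e_k\le Ce_k\,.
\]
Both $\Omega$ and $\Psi$ are separating for $\A(A_0)$. So $q_k$ converges $*$-strongly to a unitary $q$, with $\epsilon(q)\le C\sum_ke_k$.

The map $\alpha\circ\Ad q$ is a local automorphism of $\A(A_\infty)$, and it preserves $\omega$ because $e_k\to0$. It is implemented by a unitary $g$ fixing $\Omega$. This unitary commutes with $\Delta_J^{it}$ for all $J\subset A_\infty$, hence with the M\"obius group. So $g\in\Gamma$, and we take $p=q^*$.
\end{proof}

We need to know that $p$ belongs to $\U$. This is immediate if $\A$ is strongly additive. In general it is a consequence of diffeomorphism covariance.

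\begin{prop}\label{prop:local}
Let $A$ be a bounded interval with $\bar A\subset O$. Then the cocycle $u_t=(D\varphi\colon D\omega)_t$ of $\A(A)$ belongs to $\U$. In particular the unitary $p$ of Lemma \ref{lem:blow} belongs to $\U$.
\end{prop}

\begin{proof}
The cocycle is strongly continuous as a function of the state \cite{Ar}, hence of the endpoints of $A$. Since $\U$ is closed, we may assume that the estimate $d=O(r^{1/4})$ holds at the left endpoint of $A$, and that its mirror version holds at the right one. We identify $A$ with $\R$ so that $\delta_A(t)$ becomes the translation $\tau_t$.

For a diffeomorphism $\phi$ compactly supported in $A$, put $c(\phi)=\alpha^{-1}(U(\phi))U(\phi)^*$. This unitary is localized in any interval containing the support of $\phi$. It normalizes $\A(J)$ for every $J\subset O$, so by additivity it belongs to $\U$. It satisfies $c(\phi\lambda)=c(\phi)U(\phi)c(\lambda)U(\phi)^*$. We claim that, for fixed $\phi$,
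\begin{equation}\label{eq:summable}
\epsilon\big(c(\tau_k\phi\tau_{-k})\big)=O(|k|^{-3/2})\,,\qquad k\to\pm\infty\,.
\end{equation}
Indeed, $\tau_k\phi\tau_{-k}$ is supported within distance $O(e^{-2\pi|k|})$ of an endpoint of $A$. Apply Lemma \ref{lem:blow} at that scale, and recall that $\Gamma$ commutes with $U$. After conjugation by $U(\tau_{-k})$, the unitary in \eqref{eq:summable} becomes $p^*U(\phi)pU(\phi)^*$, where $p\in\A(A)$ and, with a suitable phase, $\Vert p\Omega-\Omega\Vert\le Ce^{-|k|}$.

Choose a circle picture in which $A$ is shorter than a half circle, and consider
\[
F(z)=(p-1)z^{L_0}U(\phi)^*\Omega\,,\qquad|z|\le1\,.
\]
We have $\Vert F\Vert\le2$. By locality, $\Vert F\Vert\le Ce^{-|k|}$ on a fixed arc around $-1$. The two constants theorem gives $\Vert F(e^{-\delta})\Vert\le Ce^{-c\delta|k|}$ for small $\delta>0$. Since $U(\phi)^*\Omega$ is in the domain of $L_0^2$, we also have $\Vert F(1)-2F(e^{-\delta})+F(e^{-2\delta})\Vert\le C\delta^2$. The choice $\delta=|k|^{-3/4}$ gives $\Vert F(1)\Vert=O(|k|^{-3/2})$, and \eqref{eq:summable} follows.

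Now fix $t$, and let $\chi$ be a smooth function equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Let $\phi_k$ be the time $t$ map of the vector field $\chi(|y|-k)\partial_y$ on $A\cong\R$. For large $k$ we have $\phi_{k+1}=\phi_k\lambda_k^+\lambda_k^-$, where $\lambda_k^\pm=\tau_{\pm k}\lambda^\pm\tau_{\mp k}$ and $\lambda^\pm$ are fixed and compactly supported. On an interval containing the support of $\lambda_k^\pm$, the map $\phi_k$ agrees with $\mu_k^\pm=\tau_{\pm k}\mu^\pm\tau_{\mp k}$, where $\mu^\pm$ are again fixed and compactly supported. Therefore
\[
c(\phi_{k+1})=c(\phi_k)\,b_k^+b_k^-\,,\qquad b_k^\pm=c(\mu_k^\pm)^*c(\mu_k^\pm\lambda_k^\pm)\,.
\]
By \eqref{eq:summable}, $\sum_k\epsilon(b_k^\pm)<\infty$. So, up to phases, $c(\phi_k)$ converges strongly to an isometry $v\in\A(A)$. If $\bar J\subset A$ and $k$ is large, then $\Ad c(\phi_k)=\Ad u_t$ on $\A(J)$. Thus $u_t^*v$ is central in $\A(A)$, hence a scalar, and $u_t\in\U$.

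The unitaries $u_k$ in the proof of Lemma \ref{lem:blow} are M\"obius conjugates of cocycles of this kind. So $p\in\U$.
\end{proof}

\section{Solitonic representations close to the vacuum}\label{sec:sol}

In this section $I=(-1,1)$, which is a half circle, and $L=(-\frac12,\frac12)$. Let $\K$ be the group of all $w\in\U\cap\A((-\frac12,\frac72))$ which act on $\A((\frac12,\frac32))$ as some internal symmetry $g$.

Each $w\in\K$ defines an automorphism $\sigma_w$ of the net on $\R$. It is equal to $\Ad w$ on intervals contained in $(-\infty,\frac32)$ and to $\Ad g$ on intervals contained in $(\frac12,\infty)$. On an arbitrary bounded interval it is implemented by $U(\phi)wU(\phi)^*$, where $\phi$ is supported in $(1,\infty)$ and moves $\frac32$ far enough to the right. The map $w\mapsto\sigma_w$ is a homomorphism. Our goal is to show that if $w$ is close to $1$, then the soliton $\sigma_w$ comes from a path in $G$. \\

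We first construct its conformal Hamiltonian. For a M\"obius transformation $m$ close to the identity, choose $\phi$ supported in $(-\frac34,\frac34)$ and equal to $m$ near $\bar L$. Put
\[
c_w(m)=wU(\phi)w^*U(\phi)^*\in\A((-\tfrac34,\tfrac34))\,,\qquad U_w(m)=c_w(m)U(m)\,.
\]
Since $\Gamma$ commutes with $U$, the unitary $w$ commutes with the diffeomorphisms supported in $I\setminus\bar L$. So $c_w(m)$ does not depend on $\phi$, and $U_w$ is a local unitary representation. It extends to the universal cover of the M\"obius group, with generators $L_0^w$ and $L_{\pm1}^w$. On the algebra of any bounded interval, and for $m$ close to the identity,
\begin{equation}\label{eq:cov}
\Ad U_w(m)\circ\sigma_w=\sigma_w\circ\Ad U(m)\,.
\end{equation}
We denote by $h(w)$ the bottom of the spectrum of $L_0^w$.

\begin{prop}\label{prop:dia}
We have $h(w)\ge0$, and $h(w)\le C\epsilon(w)^2$ if $\epsilon(w)$ is small. Let $\xi$ be a unit vector. Let $\eta$ and $\eta'$ be the vectors in the natural cone of $(\A(I),\Omega)$ which induce, respectively, the state $(\xi|\sigma_w(\cdot)\xi)$ on $\A(I)$ and the state $(\xi|\cdot\xi)$ on $\A(I')$. Then, in the sense of quadratic forms,
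\begin{equation}\label{eq:dia}
(\eta|L_0\eta)+(\eta'|L_0\eta')\le2\,(\xi|L_0^w\xi)\,.
\end{equation}
\end{prop}

\begin{proof}
Let $\psi=\omega\circ\sigma_w^{-1}$. For small $\beta>0$, let $m_\beta$ be the dilation $u\mapsto e^\beta u$ and put $\tilde I=m_\beta I$. By \eqref{eq:cov}, $c_w(\delta_I(t))$ is a cocycle in the factor $\A(I)$ which intertwines the modular groups of $\omega$ and $\psi$. Hence $U_w(\delta_I(t))=e^{i\kappa t}\Delta_{\psi,I}^{it}$ for some real $\kappa$. Since $c_w(m_\beta)\in\A(\tilde I)$, relation \eqref{eq:cov} also gives
\[
\Delta_{\psi,\tilde I}=U_w(m_\beta)\Delta_{\psi,I}U_w(m_\beta)^*\,.
\]
The dilations of $\tilde I$ are generated by the vector field $\frac12e^{-\beta}(e^{2\beta}-u^2)\partial_u$. Its derivative at $\beta=0$ is the rotation field $\frac12(1+u^2)\partial_u$. Differentiating $\log\Delta_{\psi,\tilde I}\le\log\Delta_{\psi,I}$ on smooth vectors therefore gives $L_0^w\ge0$.

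We now use the identity of \cite[Theorem 3.3]{BDL}. In every positive energy representation of the universal cover of the M\"obius group, if $D^{it}$ represents $\delta_I(t)$ and $W$ represents $m_\beta$, then $D^{1/4}W^*D^{-1/4}$ is densely defined and its closure is $e^{-\beta L_0}$. The constant $\kappa$ cancels, and we obtain
\begin{equation}\label{eq:BDL}
\Vert\Delta_{\psi,\tilde I}^{1/4}a\Omega\Vert=\Vert e^{-\beta L_0^w}\Delta_{\psi,I}^{1/4}a\Omega\Vert\,,\qquad a\in\A(I)\,.
\end{equation}
Taking $a=1$ gives $e^{-2\beta h(w)}\ge1-e_\psi(\tilde I)^2/2$. The vector $w\Omega$ induces $\psi$ on $\A(\tilde I)$, so $e_\psi(\tilde I)\le3\epsilon(w)$ by Lemma \ref{lem:test}. This proves the upper bound on $h(w)$.

Consider $M_2(\A(I))$ in its standard form on the $2\times2$ matrices with entries in $\hi$. Let $\Theta$ be the vector of the functional $\psi\oplus\omega$, and put $\iota(x)=\Delta_\Theta^{1/4}x\Theta$. Define $\tilde\iota$ in the same way for $\tilde I$. The map $T\colon\iota(x)\mapsto\tilde\iota(x)$ acts entry by entry, and its entries are as follows.
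\begin{itemize}
\item By \eqref{eq:BDL}, $|T_{12}|=e^{-\beta L_0^w}$. The case $w=1$ gives $|T_{22}|=e^{-\beta L_0}$.
\item $T_{21}$ is obtained from $T_{12}$ by the modular conjugations.
\item $T_{11}$ is obtained from $T_{22}$ by the standard implementations of $\sigma_w$ on $\A(I)$ and $\A(\tilde I)$.
\end{itemize}
So $T$ is bounded. It maps the natural cone into the natural cone, because these are the closures of the images of the positive elements.

Let $\xi=v\eta'$ be the polar decomposition of $\xi$, with $v\in\A(I)$. Then $\xi_1=v\mathsf Jv\mathsf J\eta'$ is the vector in the natural cone which induces $(\xi|\cdot\xi)$ on $\A(I)$, and the standard implementation of $\sigma_w^{-1}$ takes it to $\eta$. The two vectors
\[
\Xi_\pm=\begin{pmatrix}\xi_1&\pm\xi\\\pm\mathsf J\xi&\eta'\end{pmatrix}
\]
lie in the natural cone. Indeed, they equal $X_\pm\mathsf JX_\pm\mathsf J\,\mathrm{diag}(0,\eta')$ with $X_\pm=\left(\begin{smallmatrix}0&\pm v\\0&1\end{smallmatrix}\right)$. Hence $(T\Xi_+|T\Xi_-)\ge0$, which means
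\[
2\Vert e^{-\beta L_0^w}\xi\Vert^2\le\Vert e^{-\beta L_0}\eta\Vert^2+\Vert e^{-\beta L_0}\eta'\Vert^2\,.
\]
Subtract both sides from $2$, divide by $2\beta$ and let $\beta\to0$ to get \eqref{eq:dia}.
\end{proof}

\begin{lem}\label{lem:spec}
If $w_k\in\K$ and $\epsilon(w_k)\to0$, then the spectral projections of $L_0^{w_k}$ for $[0,\frac12]$ and for $[0,\frac32]$ converge in norm to those of $L_0$.
\end{lem}

\begin{proof}
We may assume $w_k\to1$ strongly. Then $U_{w_k}(m)\to U(m)$ strongly. Let $Q_k$ and $Q$ be the projections for one of the two intervals. Since $L_0$ has integer spectrum, $Q_k\to Q$ strongly. Since $Q$ has finite rank, it remains to show that $\Vert(1-Q)Q_k\Vert\to0$.

Let $\xi_k$ be unit vectors in the range of $Q_k$, and let $\eta_k$ be associated with them as in Proposition \ref{prop:dia}. Then $(\eta_k|L_0\eta_k)\le3$, so the sequence $\eta_k$ is relatively compact by (A). For $m$ close to the identity we get
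\[
\Vert(c_{w_k}(m)^*-1)\xi_k\Vert=\Vert(w_k^*c_{w_k}(m)^*w_k-1)\eta_k\Vert\to0\,.
\]
Taking rotations for $m$ gives $\Vert(e^{i\theta L_0}-e^{i\theta L_0^{w_k}})Q_k\Vert\to0$ for small $\theta$. The same follows for all $\theta$, since $Q_k$ commutes with $L_0^{w_k}$. By dominated convergence, $\Vert(f(L_0)-f(L_0^{w_k}))Q_k\Vert\to0$ for every $f\in C_c^\infty(\R)$. Now take $f$ equal to $1$ on the interval in question and to $0$ at all larger integers.
\end{proof}

Hence, if $\epsilon(w)$ is small, $h(w)$ is a simple eigenvalue of $L_0^w$. Its unit eigenvector $\Omega_w$ can be chosen so that $\Omega_w\to\Omega$ as $\epsilon(w)\to0$. It is a lowest weight vector, so $L_{-1}^w\Omega_w$ has norm $\sqrt{2h(w)}$ and weight $1+h(w)$. When $h(w)>0$, this vector will produce a current which can be used to lower $h(w)$.

Fix a smooth real function $\chi$ with compact support in $(-\frac12,\frac72)$ and equal to $1$ near $[\frac12,\frac32]$. For $X\in\g$ put $w_X=e^{ij(\chi X)}$. Then $w_X\in\K$ and $\epsilon(w_X)\le C|X|$.

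\begin{lem}\label{lem:descent}
There are $\epsilon_1>0$, $\lambda<1$ and $C$ with the following property. If $w\in\K$ and $\epsilon(w)\le\epsilon_1$, then there is $X\in\g$ with $|X|\le C\sqrt{h(w)}$ and $h(ww_X)\le\lambda\,h(w)$.
\end{lem}

\begin{proof}
Put $\Psi=w^*\Omega_w$. By \eqref{eq:dia}, $\Psi$ induces on $\A(I)$ the same state as a vector $\eta$ with $(\eta|L_0\eta)\le2h(w)\le1$. So $\Psi=v'\eta$ with a partial isometry $v'\in\A(I)'$. By \eqref{eq:energy}, for $f$ supported in $I$ the vector $j(f)\Psi=v'j(f)\eta$ is defined and linear in $f$, and
\begin{equation}\label{eq:jbound}
\Vert j(f)\Psi\Vert\le C\Vert f\Vert_{C^2}\,.
\end{equation}
Let $q(f)=(\Psi|j(f)\Psi)$. By \eqref{eq:cov}, for $m$ close to the identity,
\begin{equation}\label{eq:q}
q(f\circ m)=\big(U_w(m)\Omega_w\,\big|\,wj(f)w^*\,U_w(m)\Omega_w\big)\,.
\end{equation}
In particular the distribution $q$ is invariant under rotations. So $q(f)=\int\langle Y,f\rangle\,d\theta$ for some $Y=Y_w\in\g$, where $\theta$ is the angular coordinate.

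We claim that $|Y_w|\ge c\sqrt{h(w)}$ for some $c>0$ when $\epsilon(w)$ is small. Differentiate \eqref{eq:q} along the one-parameter groups generated by $L_1+L_{-1}$ and $i(L_1-L_{-1})$. Since $L_1^w\Omega_w=0$, we find
\[
\big|\big(L_{-1}^w\Omega_w\,\big|\,wj(f)\Psi\big)\big|\le C_f|Y_w|\,.
\]
If the claim fails, there are $w_k\to1$ with $h(w_k)>0$ and $|Y_{w_k}|/\sqrt{h(w_k)}\to0$. By Lemma \ref{lem:spec}, a subsequence of the unit vectors $L_{-1}^{w_k}\Omega_{w_k}/\sqrt{2h(w_k)}$ converges in norm to a vector $\xi\in\ker(L_0-1)$. By \eqref{eq:jbound}, $j(f)w_k^*\Omega_{w_k}\to j(f)\Omega$ weakly. So $(\xi|j(f)\Omega)=0$ for all $f$ supported in $I$. By (B), the weight one components of these vectors $j(f)\Omega$ span $\ker(L_0-1)$. This contradicts $\Vert\xi\Vert=1$ and proves the claim.

Next, $U_{ww_X}(m)=w\,c_{w_X}(m)\,w^*\,U_w(m)$. Let $m=R_t$ be a small rotation, and let $\phi_t$ be a corresponding smooth family of diffeomorphisms. The Weyl relations give
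\[
c_{w_X}(R_t)=e^{i\vartheta(t)|X|^2}\,e^{ij((\chi-\chi\circ\phi_t^{-1})X)}\,,
\]
where $\vartheta$ is smooth and $\vartheta(0)=0$. The function $\chi-\chi\circ\phi_t^{-1}$ is supported in $I$, it is $O(t)$ in $C^2$, and its integral is $t+O(t^2)$. By \eqref{eq:jbound},
\[
\big(\Omega_w\,\big|\,e^{itL_0^{ww_X}}\Omega_w\big)=1+it\big(h(w)+\langle Y,X\rangle+\vartheta'(0)|X|^2\big)+O(t^2)\,.
\]
Thus the spectral measure of $L_0^{ww_X}$ in $\Omega_w$ has a finite second moment, and its mean is the expression in brackets. Therefore $h(ww_X)\le h(w)+\langle Y,X\rangle+C|X|^2$. If $h(w)=0$ take $X=0$. Otherwise take $X=-\frac c{2C}\sqrt{h(w)}\,Y/|Y|$, which gives $h(ww_X)\le(1-c^2/4C)\,h(w)$.
\end{proof}

The next theorem is a converse to the construction of solitons from discontinuous loops. It shows in particular that the internal symmetry attached to a small element of $\K$ is generated by a current.

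\begin{thm}\label{thm:sol}
There are $\epsilon_0>0$ and $C$ such that every $w\in\K$ with $\epsilon(w)\le\epsilon_0$ satisfies
\[
\sigma_w=\sigma_\gamma\circ\Ad v\,,\qquad\epsilon(v)\le C\epsilon(w)\,.
\]
Here $v\in\A(L)$ is a unitary, and $\gamma\colon\R\to G$ is a smooth path, equal to $e$ on $(-\infty,-\frac12]$ and constant on $[\frac12,\infty)$.
\end{thm}

\begin{proof}
Put $w_0=w^*$ and $w_{k+1}=w_kw_{X_k}$, with $X_k$ given by Lemma \ref{lem:descent}. By Proposition \ref{prop:dia}, $|X_k|\le C\lambda^{k/2}\epsilon(w)$. So $\epsilon(w_k)\le C\epsilon(w)$ for all $k$, and the iteration continues indefinitely if $\epsilon_0$ is small. The products $e^{\chi X_0}\cdots e^{\chi X_k}$ converge in $LG$ to a loop $\hat\gamma$. Up to phases, $w_k$ converges to $w_\infty=w^*\pi(\hat\gamma)\in\K$, and $\epsilon(w_\infty)\le C\epsilon(w)$. The vectors $\Omega_{w_k}$ stay close to $\Omega$, so they have a nonzero weak limit point. Since $h(w_k)\to0$, this limit point is invariant under the rotations of $U_{w_\infty}$. By positivity of the energy it is invariant under all of $U_{w_\infty}$. Call it $\xi$, after normalization.

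Apply \eqref{eq:dia} to $w_\infty$ and $\xi$. It gives $\eta=\eta'=\Omega$. From $\eta'=\Omega$ we get $\xi=v\Omega$ with an isometry $v\in\A(I)$. From $\eta=\Omega$ we see that $\xi$ is separating for $\A(I)$, so $v$ is unitary. For $m$ close to the identity, the operator $v^*U_{w_\infty}(m)vU(m)^*$ lies in a local algebra and fixes $\Omega$, so it equals $1$. By \eqref{eq:cov}, $\Ad v^*\circ\sigma_{w_\infty}$ commutes with translations. It is the identity near $-\infty$, hence everywhere. So $\sigma_{w_\infty}=\Ad v$.

This automorphism is the identity to the left of $L$. To the right of $L$ it acts as an internal symmetry, which must be trivial because $v\in\A(I)$. By additivity and Haag duality, $v\in\A(L)$. For the same reason $v^*w_\infty\in\A((\frac32,\frac72))$. Hence $\epsilon(v)\le C\epsilon(w_\infty)$ by \eqref{eq:split}. Let $\gamma$ be equal to $\hat\gamma$ on $(-\infty,\frac12]$ and constant afterwards. Then $\sigma_w^{-1}\circ\sigma_\gamma=\Ad v$. This is the claim, with $v^*$ in place of $v$.
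\end{proof}

\section{Local automorphisms and Sobolev loops}

We can now put the pieces together. We begin with localized elements of $\U$.

\begin{prop}\label{prop:loc}
Let $V\in\U$ be localized in a bounded interval. Then $V=g\,\pi(\gamma)\,S$, where $g\in\Gamma$, $\gamma\in\LH$, and $S$ is a localized unitary implementing $\sigma_\zeta$ for a smooth path $\zeta$. This path equals $e$ near $-\infty$ and a central element near $+\infty$. One can take $g=1$ if $G$ is compact.
\end{prop}

\begin{proof}
We apply Section \ref{sec:small} to $\alpha=\Ad V$. The function $d(\cdot,r)$ vanishes outside a fixed compact set when $r\le1$. By Proposition \ref{prop:kak} and averaging, for each small $r$ there is a grid $x_i=x_0+ir$, $i\in\mathbb Z$, such that
\[
\sum_id(x_i,r)^2\le\frac1r\int d(x,r)^2dx\to0\,,\qquad r\to0\,.
\]
By Lemma \ref{lem:blow} and Proposition \ref{prop:local},
\[
\Ad V=\Ad(g_ip_i)\quad\text{on }\A((x_i,x_{i+2}))\,,
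\]
with $g_i\in\Gamma$, $p_i\in\U\cap\A((x_i,x_{i+3}))$ and $\sum_i\epsilon(p_i)^2\to0$. We take $g_i=p_i=1$ when $(x_i,x_{i+3})$ misses the localization interval of $V$.

Put $w_i=p_ip_{i+1}^*\in\A((x_i,x_{i+4}))$. It acts on $\A((x_{i+1},x_{i+2}))$ as $g_i^{-1}g_{i+1}$. So $w_i$ belongs to $\K$ after the affine change of coordinate which takes $(x_i,x_{i+1})$ to $L$. Let $\sigma_i$ be the corresponding soliton. All but finitely many $\sigma_i$ are trivial, and we claim that
\begin{equation}\label{eq:tele}
\Ad V=\cdots\circ\sigma_{i-1}\circ\sigma_i\circ\sigma_{i+1}\circ\cdots\,.
\end{equation}
Indeed, on $\A((x_k,x_{k+2}))$ the solitons $\sigma_i$ with $i\ge k+2$ are trivial, $\sigma_k\circ\sigma_{k+1}=\Ad p_k$, and those with $i<k$ multiply to $\Ad g_k$. By additivity, this proves \eqref{eq:tele}.

For small $r$, Theorem \ref{thm:sol} gives $\sigma_i=\sigma_{\gamma_i}\circ\Ad v_i$, with $v_i\in\A((x_i,x_{i+1}))$ and $\sum_i\epsilon(v_i)^2\to0$. We take $\gamma_i=e$ and $v_i=1$ when $w_i=1$. Since $\sigma_{\gamma_k}$ fixes $v_i$ for $k>i$, equation \eqref{eq:tele} becomes
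\[
\Ad V=\sigma_{\zeta_r}\circ\Ad v^{(r)}\,,\qquad\zeta_r=\prod_i\gamma_i\,,\qquad v^{(r)}=\prod_iv_i\,.
\]
Apply \eqref{eq:sum} to the even and to the odd indices. It gives $\epsilon(v^{(r)})\to0$. All the $v^{(r)}$ are localized in one bounded interval, so $S_r=Vv^{(r)*}$ converges to $V$ in $PU(\hi)$.

The localized unitary $S_r$ implements $\sigma_{\zeta_r}$. Hence the value $z_r$ of $\zeta_r$ near $+\infty$ acts trivially on the net, and so it is central in $G$. If $z_r\ne z_s$, then by (Z) the vector $S_rS_s^*\Omega$ generates a representation of $LG$ inequivalent to the vacuum one, and it is orthogonal to $\Omega$. But $S_rS_s^*\to1$ in $PU(\hi)$. So there is $s$ such that $z_r=z_s$ for all $r\le s$. Then $\zeta_r\zeta_s^{-1}\in LG$, and by irreducibility $S_r=\pi(\zeta_r\zeta_s^{-1})S_s$ in $PU(\hi)$. Thus $VS_s^*$ lies in the closure of $\pi(LG)$, and Theorem \ref{thm:ext} concludes the proof.
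\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose the real line picture so that $O=(0,\infty)$. Then $I$ is bounded. By Proposition \ref{prop:kak} there are $x\in O$ and $r>0$ with $I\subset(x,x+2r)$ and $d(x,r)<\infty$. By Lemma \ref{lem:blow} and Proposition \ref{prop:local}, $\alpha=\Ad(g_0p)$ on $\A(I)$, where $g_0\in\Gamma$ and $p\in\U$ is localized in a bounded interval. Write $p=g_1\pi(\gamma_1)S$ as in Proposition \ref{prop:loc}. On $\A(I)$, the unitary $S$ acts as $\pi(\gamma_2)$ for a smooth loop $\gamma_2$. So we can take $g=g_0g_1$ and $\gamma=\gamma_1\gamma_2$.

For uniqueness, suppose that $\pi(\gamma)$ acts on $\A(I)$ as an internal symmetry. Then it commutes with $U(\phi)$ for every $\phi$ supported in $I$. So the loop $\gamma\cdot(\gamma\circ\phi^{-1})^{-1}$ acts as a scalar. By \eqref{eq:decay} this loop is constant, and it equals $e$ outside $I$. Hence $\gamma=\gamma\circ\phi^{-1}$ for all such $\phi$, and $\gamma$ is almost everywhere constant on $I$. Apply this to $\gamma'\gamma^{-1}$, where $\gamma$ and $\gamma'$ are two solutions.
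\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Let $V\in\U$. By Theorem \ref{thm:main}, $V$ acts as some $g\,\pi(\gamma)$ on the algebra of an interval $I$. Then $\pi(\gamma)^*g^*V$ belongs to $\U\cap\A(I')$. We apply Proposition \ref{prop:loc} to it, in a picture where $I'$ is bounded. Here $\hi$ carries only the vacuum representation of $LG$. So (Z) forces $\zeta$ to be a loop, and $S\in\pi(LG)$ up to a phase. Thus $\U=\T\,\Gamma\,\pi(\LH)$.

For a loop group net, $\Gamma=\mathrm{Aut}(G)$ \cite[Theorem 6.9]{CKLW}, and this group is $(G/Z(G))\rtimes\mathrm{Out}(G)$. By \eqref{eq:decay}, $\pi(\gamma)$ fixes the ray of $\Omega$ only if $\gamma$ is constant. This gives the description of $\U/\T$, and it identifies the orbit of the vacuum with $\LH/G$. Every vector in this orbit is the vacuum of a conjugate of $U$. Conversely, conformal nets are split \cite{MTW}. By \cite{We}, any other M\"obius covariant structure on $\A$ is therefore conjugate to the given one by an element of $\U$.
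\end{proof}

\begin{remark}
Diffeomorphism covariance cannot be dropped from Theorem \ref{thm:main}. The M\"obius covariant net generated by the derivative of the $U(1)$-current \cite{GLW} has no vectors of weight one. Yet all its Weyl operators preserve every local algebra.
\end{remark}

\end{document}
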